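\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\lie{\mathfrak}
\newcommand\ca{\mathcal}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\inv{^{-1}}
\newcommand\qu{/\kern-.7ex/}
\newcommand\RR{\operatorname{RR}}
\newcommand\RRK{\operatorname{RR}^{\mathrm K}}
\newcommand\Td{\operatorname{Td}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\U{\operatorname{U}}

\title[Intrinsic Riemann-Roch numbers]{Intrinsic Riemann-Roch Numbers of
Singular Symplectic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

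\begin{document}

\begin{abstract}
Meinrenken and Sjamaar proved that quantization commutes with reduction at singular values of the moment map. Their Riemann-Roch number of a singular quotient is defined by means of the unreduced manifold, and they left open whether it depends on the way the space is written as a quotient. We prove that it does not. More generally, we attach to every compact space locally modelled on symplectic quotients a partial desingularization, which is determined up to deformation by the Poisson algebra of smooth functions. This gives such a space a Todd class and Riemann-Roch numbers. We show that these intrinsic numbers compute the multiplicities of the equivariant index, for all compact connected groups and arbitrary singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact connected Lie group $G$ act on a compact symplectic manifold $M$ with moment map $\Phi$, and let $L$ be a prequantum line bundle. The main theorem of Meinrenken and Sjamaar \cite{MS} is the equality
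\begin{equation}\label{eq:qr}
\RR(M,L)^G=\RR(M_0,L_0),
\end{equation}
which holds however singular the quotient $M_0=\Phi\inv(0)/G$ may be. The right-hand side is defined as an index on Kirwan's partial desingularization \cite{Ki}, and this is made by blowing up $M$, not $M_0$. The same singular space often arises from different manifolds and different groups. Whether they all give the same number is posed as an unresolved problem in \cite[\S2.2]{MS}. Without an answer, \eqref{eq:qr} does not say that the reduced classical system determines the invariant part of the quantization.

This paper has two aims. The first is to define Riemann-Roch numbers for a singular symplectic space from its smooth functions and their Poisson bracket. The space need not be a global quotient. The second is to prove \eqref{eq:qr} with this definition. Our results include:

1. every compact space $X$ that is locally a symplectic quotient has a partial desingularization $\hat X$, canonical up to deformation, and hence a Todd class;

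2. for every presentation $X=M_0$, the numbers of \cite{MS} are equal to those of $\hat X$. In particular they are independent of the presentation, and $\RR(M,L)^G$ depends only on the pair $(M_0,L_0)$.

For projective varieties the right-hand side of \eqref{eq:qr} is an Euler characteristic, and so depends only on the complex structure of the quotient and its bundle. See Sjamaar \cite{Sj} and Teleman \cite{Te}, and for K\"ahler manifolds Zhang \cite{Zh} and Wang and Yang \cite{WY}. In the symplectic category the later treatments of Paradan \cite{Pa} and Paradan and Vergne \cite{PV} shift the value of the moment map, which again requires $M$. The work closest to ours in purpose is that of Delarue, Ioos and Ramacher \cite{DIR}. For a circle action that is free on the nonfixed part of $\Phi\inv(0)$, they write $\RR(M,L)^G$ as a sum of integrals attached to the strata of $M_0$. Their formula is more explicit than ours, but its terms involve the equivariant Todd class of $M$ and the normal bundles of the fixed points in $M$, and it does not compare different presentations.

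The proof rests on a local rigidity property. The normal cone to a stratum has the form $W\qu H$, and scalar multiplication on $W$ induces a circle action on it. We show that the Poisson algebra determines this action up to conjugacy, first at a point and then along a whole stratum. Symplectic cutting with respect to it is therefore an intrinsic operation, and $\hat X$ is obtained by repeating it. The statement at a point also bears on the isomorphism problem for linear symplectic quotients studied by Herbig, Schwarz and Seaton \cite{HSS,HSS2}. It has a loose holomorphic analogue, obtained by quite different methods, in the canonical torus actions of Namikawa and Odaka \cite{NO}.

The results are stated in Section \ref{sec:results}. Section \ref{sec:cones} treats linear quotients and Section \ref{sec:radial} neighbourhoods of strata. In Section \ref{sec:desing} we construct $\hat X$, and in Section \ref{sec:compare} we compare it with Kirwan's desingularization. Appendix \ref{sec:notation} lists the notation.

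\section{Statement of results}\label{sec:results}

\subsection{Preliminaries}\label{sub:prelim}

Let $(M,\omega,\Phi)$ be a Hamiltonian $G$-manifold, where $G$ is a compact Lie group. For now $M$ need not be compact and $G$ need not be connected. The Hamiltonian vector field of a function $F$ is defined by $\iota(\Xi_F)\omega=dF$, and $\{F,F'\}=\Xi_FF'$. Put $Z=\Phi\inv(0)$ and $M\qu G=M_0=Z/G$. A function on an open subset of $M\qu G$ is \emph{smooth} if its pullback to $Z$ extends locally to a smooth function on $M$. The smooth functions form a sheaf of Poisson algebras. A \emph{symplectomorphism} is a homeomorphism that identifies these sheaves of Poisson algebras.

We use the following results of Sjamaar and Lerman \cite{SL}. The orbit type strata of $Z$ are manifolds, and the kernel of $\omega$ on each of them is the tangent bundle to the orbits. Their quotients are symplectic manifolds, on which the Poisson bracket of $M\qu G$ can be computed. Let $z\in Z$ have stabilizer $H$ and symplectic slice $V=T_z(Gz)^\omega/T_z(Gz)$. Then there is a germ of an $H$-equivariant embedding $V\to M$, whose derivative splits the projection $T_z(Gz)^\omega\to V$, and which induces a symplectomorphism from the germ of $V\qu H$ at its apex to the germ of $M\qu G$ at $Gz$. Here $V$ is regarded as a unitary representation with its quadratic moment map.

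\begin{definition}
Let $X$ be a second countable Hausdorff space with a sheaf of Poisson algebras of continuous functions. A \emph{chart} at $x\in X$ is a symplectomorphism from the germ of $X$ at $x$ to the germ of some $V\qu H$ at its apex. The \emph{rank} of $x$ is the rank of the bilinear form $\{\cdot,\cdot\}(x)$. In this paper $X$ is called a \emph{stratified symplectic space} of dimension $2n$ if every point has a chart and the points of rank $2n$ are dense.
\end{definition}

In a chart we always write $V=V^H\oplus W$, so that $V\qu H=V^H\times W\qu H$. The rank is $\dim V^H$ along $V^H$ and is larger elsewhere. The components of the level sets of the rank are therefore symplectic manifolds. We call them the \emph{strata}; for a quotient they are the usual ones. If $M$ is connected and $\Phi$ is proper, then $M\qu G$ has an open dense stratum \cite{SL}, so it is a compact stratified symplectic space.

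As in \cite{MS}, a $G$-equivariant line bundle $L$ on $M$ is \emph{almost equivariantly locally trivial} at level $0$ if the identity component of $G_z$ acts trivially on $L_z$ for all $z\in Z$. We shorten this to \emph{almost trivial}. The fibres of $L_0=(L|_Z)/G$ are then finite quotients of $\C$. A \emph{line orbibundle} on $X$ is a space $E\to X$ with a fibrewise scalar multiplication which is locally isomorphic to one of the form $L_0\to M_0$. An \emph{isomorphism} $(X,E)\to(X',E')$ is a symplectomorphism $X\to X'$ covered by a homeomorphism $E\to E'$ that commutes with scalar multiplication. Every topological line bundle is a line orbibundle.

For a compact symplectic orbifold, $\RR$ denotes the index of the Dolbeault-Dirac operator. If $G$ is connected, $Z$ is compact and $L$ is almost trivial at $0$, we write $\RRK(M_0,L_0)$ for the number of \cite[Definition 2.3]{MS}, that is the index on Kirwan's partial desingularization.

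\begin{example}[cf.\ \cite{LMS}]
Let $\U(n)$ act by conjugation on complex $n\times n$ matrices. Then $Z$ is the set of normal matrices, and taking eigenvalues gives a symplectomorphism of the quotient with $\C^n/S_n$. Kirwan's procedure blows up the first presentation and leaves the second alone.
\end{example}

\subsection{The intrinsic desingularization}

Fix a compact stratified symplectic space $X$. By a \emph{triple} we mean a compact symplectic orbifold together with a vector orbibundle on it and a continuous map from it to $X$. Two triples are \emph{deformation equivalent} if, under some diffeomorphism of the orbifolds, the symplectic forms are joined by a path of symplectic forms, the orbibundles are isomorphic, and the maps are homotopic.

Let $E$ be a line orbibundle on $X$. In Section \ref{sec:desing} we construct a triple $(\hat X,\hat E,\hat\pi)$ by cutting away small neighbourhoods of the singular strata in order of increasing dimension.

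\begin{theorem}\label{thm:desing}
The deformation class of $(\hat X,\hat E,\hat\pi)$ depends only on $(X,E)$, and is preserved by isomorphisms. The class of $(\hat X,\hat\pi)$ depends only on $X$. If $E$ is a line bundle, then $\hat E\cong\hat\pi^*E$.
\end{theorem}

The proof is in Section \ref{sub:iterate}.

\begin{definition}
We put $\RR(X,E)=\RR(\hat X,\hat E)$. The \emph{fundamental class} $[X]\in K_0(X)$ is the image under $\hat\pi$ of the $K$-homology class of the Dolbeault-Dirac operator of $\hat X$. The \emph{Todd class} $\Td(X)\in H_{\mathrm{even}}(X;\mathbb Q)$ is the Chern character of $[X]$.
\end{definition}

Thus $\RR(X,E)=\langle\Ch(E),\Td(X)\rangle$ whenever $E$ is a line bundle.

\subsection{Quantization and reduction}

\begin{theorem}\label{thm:compare}
Let $G$ be connected, let $M$ be a connected Hamiltonian $G$-manifold with proper moment map, and let $L$ be almost trivial at level $0$. Then
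$$\RRK(M_0,L_0)=\RR(M_0,L_0).$$
\end{theorem}

This is proved in Section \ref{sec:compare}, where we also extend it to effective orbifolds $M$. It settles the problem of \cite[\S2.2]{MS}.

\begin{corollary}
Let $(M,G,L)$ and $(M',G',L')$ be as in Theorem \ref{thm:compare}. If $(M_0,L_0)$ is isomorphic to $(M'_0,L'_0)$, then $\RRK(M_0,L_0)=\RRK(M'_0,L'_0)$. In particular, symplectomorphic quotients have the same arithmetic genus. \qed
\end{corollary}

Quotients at other levels are covered by the shifting trick. Recall that $L$ is a \emph{moment bundle} if at each fixed point $m$ of a maximal torus the weight of $L_m$ is the value at $m$ of the moment map of that torus. Prequantum bundles are moment bundles. For compact $M$, a moment bundle is almost trivial at $0$ and satisfies $\RR(M,L)^G=\RRK(M_0,L_0)$ \cite[Lemma 3.11 and Theorem 2.9]{MS}. With Theorem \ref{thm:compare} this gives our main result.

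\begin{theorem}\label{thm:main}
Let $G$ be connected and let $L$ be a moment bundle on a compact connected Hamiltonian $G$-manifold $M$. Let $(X,E)$ be any pair isomorphic to $(M_0,L_0)$. Then
$$\RR(M,L)^G=\RR(X,E).$$
If $E$ is a line bundle, then $\RR(M,L)^G=\langle\Ch(E),\Td(X)\rangle$. \qed
\end{theorem}

\subsection{Linear quotients}

For a unitary representation $V$ of a compact group $H$, let $\R[V\qu H]$ be the graded Poisson algebra of functions on $V\qu H$ induced by invariant real polynomials. A \emph{graded isomorphism} $V\qu H\to V'\qu H'$ is a bijection that identifies these graded Poisson algebras. The local part of our argument shows that the smooth Poisson structure remembers the complex structure.

\begin{theorem}\label{thm:local}
If the germs of $V\qu H$ and $V'\qu H'$ at their apices are symplectomorphic, then there is a graded isomorphism $V\qu H\to V'\qu H'$ that preserves the norm. The graded algebras of holomorphic invariants $\C[V]^H$ and $\C[V']^{H'}$ are then isomorphic.
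\end{theorem}

The proof is in Section \ref{sub:norm}.

\section{Symplectic cones}\label{sec:cones}

In this section $Z_V$ is the zero fibre of the moment map of $V$, and $h(v)=\frac12|v|^2$. The flow of $h$ is $v\mapsto e^{-i\theta}v$. Primes refer to a second representation $V'$ of a group $H'$. We shall use the Kempf-Ness theorem \cite{KN}: an $H^\C$-orbit in $V$ is closed if and only if it meets $Z_V$. It implies that $\C[V]^H$ restricts injectively to $Z_V$, and that the holomorphic invariants of positive degree have no common zero on $Z_V-\{0\}$.

\subsection{Tangent cones}

Let $f$ be a smooth germ at the apex of $V\qu H$ with $f=O(|v|^d)$, and extend it to an invariant function on $V$. Since $Z_V$ is a cone, the Taylor terms of degree less than $d$ vanish on $Z_V$ and can be subtracted. The term of degree $d$ defines the \emph{leading term} of $f$,
$$f_d(x)=\lim_{t\to0^+}t^{-d}f(tx).$$
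Computing products and brackets with extensions of this kind, we see that $\R[V\qu H]$ is the graded Poisson algebra associated to the filtration of the smooth germs by order of vanishing.

\begin{lemma}\label{lem:tangent}
Let $\phi\colon V\qu H\to V'\qu H'$ be a symplectomorphism of germs at the apices. There is a graded isomorphism $\phi_0$ such that for every $f\in\R[V'\qu H']$ of degree $d$ the germ $\phi^*f$ is $O(|v|^d)$ and has leading term $\phi_0^*f$. It restricts to a graded isomorphism $W\qu H\to W'\qu H'$.
\end{lemma}

\begin{proof}
Extend $\phi^*h'$ to an invariant function $F$ on $V$. Its linear term is invariant, and so factors through the projection onto $V^H$. But $V^H\subset Z_V$, so $F\ge0=F(0)$ on $V^H$. The linear term therefore vanishes, and $\phi^*h'=O(h)$. By symmetry $|\phi(x)|/|x|$ is bounded above and below by positive constants. Hence $\phi^*$ preserves the filtrations and induces an isomorphism of graded Poisson algebras $\alpha\colon\R[V'\qu H']\to\R[V\qu H]$.

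For fixed $x$ and $t\to0^+$ the points $t\inv\phi(tx)$ stay in a compact set, and $f(t\inv\phi(tx))\to(\alpha f)(x)$ for all polynomials $f$. Polynomials separate points, so $t\inv\phi(tx)$ has a limit $\phi_0(x)$, and $\phi_0^*=\alpha$. The same construction applied to $\phi\inv$ gives the inverse of $\phi_0$.

Finally, the elements of degree one in $\R[V\qu H]$ are the linear forms on $V^H$. Their common zero set is $W\qu H$ and their Poisson centralizer is $\R[W\qu H]$. This implies the last assertion.
\end{proof}

\subsection{Uniqueness of the norm}\label{sub:norm}

Identify the space $\lie s$ of invariant quadratic forms on $V$ with $\lie{sp}(V)^H$ by means of $Q\mapsto\Xi_Q$. Call $Q$ \emph{even} or \emph{odd} according as $Q(iv)=Q(v)$ or $Q(iv)=-Q(v)$. Even forms correspond to skew-symmetric complex-linear operators and odd forms to symmetric antilinear operators. The forms vanishing on $Z_V$ make up an ideal $\lie i$ of $\lie s$, which is stable under transposition because $iZ_V=Z_V$. Its orthogonal complement $\lie q$ for the trace form is therefore a complementary ideal, also stable under transposition. Let $\lie p$ be the set of symmetric operators in $\lie q$.

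\begin{proposition}\label{prop:norm}
Let $\phi_0\colon V\qu H\to V'\qu H'$ be a graded isomorphism and put $a=\phi_0^*h'$. There is a unique $p\in\lie p$ such that $a=h\circ\exp p$ on $Z_V$. If $Q\in\lie s$ represents $a$, then
\begin{equation}\label{eq:sinh}
\tfrac12\langle\sinh(2p)v,v\rangle=\text{the odd part of the $\lie q$-component of $Q$.}
\end{equation}
\end{proposition}

\begin{proof}
For $p\in\lie p$ the form $h\circ\exp p-h$ lies in the ideal $\lie q$, and its odd part is $\frac12\langle\sinh(2p)v,v\rangle$. This proves \eqref{eq:sinh} and uniqueness. It also shows that an element of $\ca J=\{h\circ\exp p:p\in\lie p\}$ is determined by its restriction to $Z_V$.

By the Cartan decomposition, $\ca J$ is the orbit of $h$ under the connected linear group with Lie algebra $\lie q$, and is a complete totally geodesic submanifold of the space of positive definite forms. The derivation $\{a,\cdot\}$ is conjugate under $\phi_0^*$ to $\{h',\cdot\}$. So the flow of the $\lie q$-component of $Q$ acts with period $2\pi$ on $\R[V\qu H]$, and therefore on $\ca J$. A compact group of isometries of a complete simply connected manifold of nonpositive curvature has a fixed point (Cartan; see \cite{He}). Hence $a$ commutes with $h\circ\exp p$ for some $p\in\lie p$. Replacing $\phi_0$ by $\phi_0\circ\exp(-p)$, we may assume that $\{a,h\}=0$. We must show that $a=h$.

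We may suppose that $V\qu H$ is not a point. Let $c$ be the maximum of $a$ on $\{h=1\}$, attained at $x$. Then $ch-a$ is nonnegative on $V\qu H$ and vanishes at $x$. Flows of invariant functions preserve $Z_V$, so
\begin{equation}\label{eq:critical}
\{ch-a,g\}(x)=0\qquad\text{for all }g\in\R[V\qu H]\otimes\C.
\end{equation}
Let $\ca O_d$ be the space of all $g$ of degree $d$ with $\{h,g\}=-id\,g$. It consists of the restrictions of the holomorphic invariants of degree $d$, so for some $d>0$ it contains an element that does not vanish at $x$. The operator $\{a,\cdot\}$ preserves $\ca O_d$. Being conjugate to $\{h',\cdot\}$, it is diagonalizable in degree $d$, with eigenvalues $il$ where $|l|\le d$. Choose an eigenvector $g\in\ca O_d$ with $g(x)\ne0$. Then \eqref{eq:critical} gives $cd+l=0$, so $c\le1$. Thus $a\le h$. The same argument applied to $\phi_0\inv$ gives $h\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
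Take $\phi_0$ from Lemma \ref{lem:tangent} and $p$ from Proposition \ref{prop:norm}. The graded isomorphism $\phi_0\circ\exp(-p)$ pulls $h'$ back to $h$. It therefore identifies $\bigoplus_d\ca O'_d\cong\C[V']^{H'}$ with $\bigoplus_d\ca O_d\cong\C[V]^H$.
\end{proof}

\section{Neighbourhood of a stratum}\label{sec:radial}

Each step of the desingularization introduces an auxiliary circle action, so from now on we work equivariantly with respect to a torus $T$.

\subsection{Radial functions}

If $M$ is a Hamiltonian $G\times T$-manifold with moment map $(\Phi,\mu)$, then $M\qu G$ inherits the $T$-action and the map $\mu$. A \emph{$T$-space} is a stratified symplectic space $Y$ with a $T$-action and a map $\mu\colon Y\to\lie t^*$, which is covered by invariant open sets isomorphic to such quotients. These isomorphisms are called \emph{presentations}. They are not part of the structure.

We describe line orbibundles by their unit circle bundles. Thus an \emph{orbibundle} on a $T$-space $Y$ is a $T\times\U(1)$-space $P$ over $Y$ with the following property: $Y$ is covered by presentations in which $P$ is equivariantly homeomorphic to the circle bundle of $L_0$, for some $G\times T$-equivariant Hermitian line bundle $L$ that is almost trivial at level $0$ with respect to $G$.

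We say that $Y$ is of \emph{class} $k$ if every point has rank at least $\dim Y-2k$. Throughout this section $Y$ is of class $k\ge1$, and $S$ is the set of points of rank exactly $\dim Y-2k$. It is a manifold, and is closed, invariant and nowhere dense in $Y$.

\begin{definition}
A $T$-invariant smooth function $a$ on an open subset of $Y$ is \emph{radial} if every point of $S$ in its domain has a chart $V^H\times W\qu H$ in which $a=\frac12|w|^2$, where $w$ is the coordinate on $W$.
\end{definition}

Near $S$ a radial function vanishes only on $S$. Its Hamiltonian flow, taken stratum by stratum, is a circle action $\rho$ near $S$, which fixes $S$ and preserves $\mu$.

Suppose now that $Y=M\qu G$, and let $\Sigma\subset Z$ be the preimage of $S$. It is a closed submanifold of $M$ on which $\omega$ has constant rank. Let $N$ be its symplectic normal bundle, with an invariant compatible Hermitian structure, and let $B\to\Sigma$ be the bundle whose fibre at $z$ is the annihilator $\lie g_z^0\subset\lie g^*$. The equivariant constant-rank embedding theorem (see \cite{SL} or \cite[Appendix A]{MS}) identifies a neighbourhood of $\Sigma$, equivariantly for $G\times T$, with a neighbourhood of the zero section in $B\oplus N$, in such a way that:
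\begin{enumerate}
\item[(N1)] $\Phi(z,\beta,w)=\beta+q_z(w)$, where $q_z\colon N_z\to\lie g^*$ is a Hermitian quadratic map whose projection to $\lie g_z^*$ is the moment map of $N_z$;
\item[(N2)] the function $h=\frac12|w|^2$ generates the rotations $w\mapsto e^{-i\theta}w$;
\item[(N3)] at $z\in\Sigma$ the symplectic space $N_z$ is orthogonal to $T_z\Sigma\oplus B_z$, the symplectic slice for $G$ is the sum of $N_z$ and a trivial representation, and $N_z^{G_z}=0$.
\end{enumerate}
We call such an identification a \emph{tube}, and $h$ a \emph{standard function}. A standard function induces a radial function on $Y$, as one sees by applying the symplectic slice theorem to the action of $G\times S^1$ at a point of $\Sigma$.

In a tube $Z$ consists of the points $(z,-q_z(w),w)$ with $w\in Z_{N_z}$. The equivariant maps
$$m_t(z,\beta,w)=(z,t^2\beta,tw),\qquad0\le t\le1,$$
satisfy $\Phi\circ m_t=t^2\Phi$, and for $t>0$ they preserve the strata of $Z$.

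\subsection{The lifting theorem}

We shall prove that a radial function is standard in every presentation. In this subsection all objects on $M$ are $G\times T$-invariant germs along $\Sigma$. The vector fields we use vanish on $\Sigma$, so their flows exist, as germs, for any bounded time. Note that an invariant vector field that annihilates $\Phi$ is tangent to the strata of $Z$ and descends to the strata of $Y$. We need a variant of Moser's argument.

\begin{lemma}\label{lem:moser}
Fix a tube. Let $\omega_0$ and $\omega_1$ be closed invariant two-forms which agree with $\omega$ at all points of $\Sigma$ and which both have $\Phi$ as a $G$-moment map. There is an equivariant diffeomorphism $\Theta$ fixing $\Sigma$ such that $\Theta^*\omega_1=\omega_0$ and $\Phi\circ\Theta=\Phi$, with the following properties.
\begin{enumerate}
\item If $\omega_0$ and $\omega_1$ are invariant under rotations, then $\Theta$ commutes with rotations.
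\item If $\omega_1-\omega_0$ restricts to zero on the strata of $Z$ near $z\in\Sigma$, then $\Theta$ induces the identity of $Y$ near $Gz$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega_1-\omega_0$ is closed and $G$-basic. The homotopy operator of $m_t$ gives it an invariant $G$-basic primitive $\lambda$ that vanishes at the points of $\Sigma$. Put $\omega_s=\omega_0+s\,d\lambda$, define $v_s$ by $\iota(v_s)\omega_s=-\lambda$, and let $\Theta$ be the time-one flow of $v_s$. Then $\Theta^*\omega_1=\omega_0$, and $v_s\langle\Phi,\xi\rangle=\lambda(\xi_M)=0$ for $\xi\in\lie g$. Property (1) is clear. In case (2), $\lambda$ restricts to zero on the strata of $Z$ near $z$, because $m_t$ preserves them. So $v_s$ lies in the kernel of the restriction of $\omega_s$ to each stratum. As $\omega_s$ is symplectic with moment map $\Phi$, this kernel is tangent to the $G$-orbits.
\end{proof}

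\begin{theorem}[lifting]\label{thm:lift}
Let $Y=M\qu G$, let $C$ be a closed invariant subset of $S$, and let $a$ be a radial function defined near $C$. There is a standard function, defined near all of $\Sigma$, which induces $a$ near $C$.
\end{theorem}

Step 2 of the proof combines two familiar devices: linearization by rescaling (as in \cite{BLM}) and the integral formula of averaging theory for periodic flows (see \cite{Cu}).

\begin{proof}
Let $\Sigma'$ be an invariant open subset of $\Sigma$ which contains the preimage of $C$ and over which $a$ is defined. Let $\chi$ be an invariant smooth function on $\Sigma$, supported in $\Sigma'$ and equal to $1$ near the preimage of $C$. Choose a tube. Near $\Sigma'$ the function $a$ is induced by an invariant function $F$ on $M$. We may take $F$ independent of $\beta$, by substituting for $\beta$ the orthogonal projection of $-q_z(w)$ onto $B_z$. Since $F$ vanishes on $\Sigma'$ and $N_z^{G_z}=0$, we have
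$$F(z,w)=Q_z(w)+O(|w|^3)$$
with $Q_z$ a $G_z$-invariant quadratic form.

\emph{Step}~1. We normalize the quadratic term. In the chart given by a slice at $z\in\Sigma'$, the leading term of $a$ is $Q_z(w)$. In some other chart $a=\frac12|w'|^2$. By Lemma \ref{lem:tangent} and Proposition \ref{prop:norm}, applied to the representation $N_z$ of $G_z$, there is a unique $p_z\in\lie p$ such that $Q_z=h\circ\exp p_z$ on $Z_{N_z}$. The representations $N_z$ form a locally trivial family, so \eqref{eq:sinh} shows that $p_z$ depends smoothly and equivariantly on $z$.

Consider the function, quadratic in $w$ and independent of $\beta$, which generates $-\chi(z)p_z$ on $N_z$. Its time-one flow on $M$ is an automorphism fixing $\Sigma$. By (N3), its derivative at $z$ is the identity on $T_z\Sigma\oplus B_z$ and $\exp(-\chi(z)p_z)$ on $N_z$. Compose the tube with this automorphism. Since $\beta=O(|w|^2)$ on $Z$, in the new tube we have $a=h+O(|w|^3)$ on $Z$ near the preimage of $C$. Shrink $\Sigma'$ and choose $\chi$ and $F$ anew. Then $Q_z-h$ vanishes on $Z$, and by subtracting it from $F$ we obtain $F=h+O(|w|^3)$. Finally replace $F$ by $h+\chi(F-h)$, which is defined near all of $\Sigma$ and still induces $a$ near $C$.

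We shall say that an identity holds \emph{downstairs} if it holds on the strata of $Y$ in a neighbourhood of $C$.

\emph{Step}~2. We conjugate the flows of $F$ and $h$ downstairs. For $0<t\le1$ put
$$\xi_t=m_t^*\Xi_F=\Xi_h+m_t^*\Xi_{F-h}.$$
In local bundle coordinates every component of $\Xi_{F-h}$ has the form $\sum w_iw_jc_{ij}$ with $c_{ij}$ smooth. The corresponding component of $m_t^*\Xi_{F-h}$ is $t^e\sum w_iw_j\,(c_{ij}\circ m_t)$, where $e=2$ in the $z$-directions, $e=1$ in the $w$-directions and $e=0$ in the $\beta$-directions. So $\xi_t$ extends smoothly to $t=0$, and its $t$-derivative $\dot\xi_t$ is $O(|w|^2)$. Each $\xi_t$ annihilates $\Phi$. The field $\xi_0-\Xi_h$ has only $\beta$-components and annihilates $\Phi$, so it is zero by (N1).

Let $\gamma_t^\theta$ be the flow of $\xi_t$ at time $\theta$, and define
$$\eta_t=\frac1{2\pi}\int_0^{2\pi}\theta\,(\gamma_t^\theta)^*\dot\xi_t\,d\theta.$$
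This vector field is invariant and annihilates $\Phi$. It is $O(|w|^2)$, because $\gamma_t^\theta$ fixes $\{w=0\}$. Integration by parts gives
\begin{equation}\label{eq:parts}
[\xi_t,\eta_t]=(\gamma_t^{2\pi})^*\dot\xi_t-\frac1{2\pi}\int_0^{2\pi}(\gamma_t^\theta)^*\dot\xi_t\,d\theta.
\end{equation}
By variation of constants the integral in \eqref{eq:parts} is equal to $(d\gamma_t^{2\pi})\inv\partial_t\gamma_t^{2\pi}$. Now $\gamma_t^{2\pi}=m_t\inv\gamma_1^{2\pi}m_t$ for $t>0$, and the flow of $a$ has period $2\pi$. So $\gamma_t^{2\pi}$ is the identity downstairs, on a neighbourhood independent of $t$. Hence $[\xi_t,\eta_t]=\dot\xi_t$ downstairs. If $\Psi_t$ is the isotopy generated by $\eta_t$, then downstairs
$$\frac d{dt}\Psi_t^*\xi_t=\Psi_t^*\bigl(\dot\xi_t+[\eta_t,\xi_t]\bigr)=0.$$
Thus $\Psi=\Psi_1$ is an equivariant diffeomorphism which preserves $\Phi$, agrees with the identity to first order along $\Sigma$, and satisfies $\Psi^*\Xi_F=\Xi_h$ downstairs.

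\emph{Step}~3. We make $\Psi$ symplectic. Let $\bar\omega$ be the average of $\Psi^*\omega$ over the rotations. Both forms agree with $\omega$ at the points of $\Sigma$ and have moment map $\Phi$. Downstairs $\iota(\Xi_h)\Psi^*\omega=d(F\circ\Psi)$, so there $\Psi^*\omega$ is already invariant under rotations and equals $\bar\omega$. Lemma \ref{lem:moser} provides $\Theta_1$ and $\Theta_2$ with
$$\Theta_1^*\Psi^*\omega=\bar\omega,\qquad\Theta_2^*\bar\omega=\omega,$$
where $\Theta_1$ is the identity downstairs and $\Theta_2$ commutes with rotations. Then $\Lambda=\Psi\Theta_1\Theta_2$ is an equivariant symplectomorphism fixing $\Sigma$, and $\Lambda^*\Xi_F=\Xi_h$ downstairs. So $F\circ\Lambda-h$ is locally constant on the strata of $Z$ near the preimage of $C$. For $x\in Z$ the curve $m_t(x)$, $0<t\le1$, lies in one stratum and tends to $\Sigma$, where this function vanishes. We conclude that the standard function $h\circ\Lambda\inv$ induces $a$ near $C$.
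\end{proof}

\begin{corollary}\label{cor:free}
Let $a$ be radial near $y\in S$. If $T$ acts locally freely at $y$, then $T\times S^1$ acts locally freely at all points of $Y-S$ near $y$.
\end{corollary}

\begin{proof}
We may assume that $a$ is induced by a standard function. The projection of the tube onto $\Sigma$ induces a map to $S$ that is $T$-equivariant and invariant under rotations. So the infinitesimal stabilizer of the image of a point $(z,\beta,w)\in Z$ near $y$ is contained in the Lie algebra of $S^1$. If it is nonzero, then $iw\in\lie g_z\cdot w$. Since $w\in Z_{N_z}$, this gives $\omega(iw,w)=0$, and so $w=0$.
\end{proof}

\subsection{Orbibundles and patching}

We drop the assumption that $Y$ has a global presentation. Let $P$ be an orbibundle on $Y$ and let $a$ be a radial function. A \emph{lift} of $a$ is a continuous circle action $\sigma$ on $P$ which covers $\rho$, commutes with $T\times\U(1)$, and is trivial over $S$. Over a tube, $L$ is equivariantly isomorphic to the pullback of its restriction to $\{w=0\}$, so the rotations lift to $L$. We call the resulting lift of a standard function \emph{standard}.

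\begin{lemma}\label{lem:lifts}
Let $\sigma$ and $\sigma'$ be lifts of $a$ defined near a compact invariant set $K\subset S$. There is a $T\times\U(1)$-equivariant homeomorphism of $P$, covering the identity of $Y$, which conjugates $\sigma$ to $\sigma'$ near $K$.
\end{lemma}

\begin{proof}
Near $K$ all stabilizers of $\U(1)$ on $P$ lie in one finite subgroup $\Z_m$, and $P/\Z_m$ is a principal circle bundle. So there is a unique continuous real function $c(\theta,y)$, defined for $\theta\in\R$, such that $c(0,y)=0$ and
$$\sigma'_\theta(p)=e^{ic(\theta,y)}\sigma_\theta(p)\qquad(p\in P_y)$$
holds in $P/\Z_m$. The equality then holds in $P$, because $\sigma_{-\theta}(e^{-ic(\theta,y)}\sigma'_\theta(p))$ is a path in the finite set $\Z_mp$. By uniqueness $c$ is $T$-invariant, vanishes over $S$, and satisfies
$$c(\theta+\theta',y)=c(\theta,\rho_{\theta'}y)+c(\theta',y).$$
The function $c(2\pi,y)$ has values in $(2\pi/m)\Z$, so it vanishes near $K$. There $c$ is periodic in $\theta$, and its mean $b(y)$ satisfies $c(\theta,y)=b(y)-b(\rho_\theta y)$. Hence $p\mapsto e^{-ib(y)}p$ conjugates $\sigma$ to $\sigma'$. Multiplying $b$ by an invariant cutoff function extends this map to all of $P$.
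\end{proof}

\begin{proposition}\label{prop:extend}
Let $C\subset K$ be compact invariant subsets of $S$. Given a radial function and a lift near $C$, there are a radial function and a lift near $K$ that agree with them near $C$.
\end{proposition}

\begin{proof}
The set $K$ is a finite union of compact invariant sets, each contained in an open set over which $Y$ and $P$ have a presentation. By induction we may assume that $K=C\cup K_1$, where $K_1$ lies in one such open set $O$. Theorem \ref{thm:lift}, applied to $C\cap O$, gives a radial function near $K_1$ which agrees with the given one near $C\cap K_1$. It has a standard lift. By Lemma \ref{lem:lifts} a conjugate of this lift agrees with the given lift near $C\cap K_1$. Germs along two compact sets that agree along the intersection define a germ along the union.
\end{proof}

\section{The intrinsic desingularization}\label{sec:desing}

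Cutting $Y$ at a small level of a radial function removes $S$, but it may create new orbifold singularities. To keep these apart from the old strata we postpone dividing by the circle. This leads to a version of Lerman's cut \cite{Le} in which the level is left variable. It exhibits a blowup as the crossing of a wall, as in \cite{GS}; the name ``master space'' is borrowed from geometric invariant theory (cf.\ \cite{Th}).

\subsection{Master spaces}\label{sub:master}

Consider a \emph{system} $\mathbf Y=(Y,P,f)$ consisting of a $T$-space, an orbibundle on it, and an invariant continuous map $f\colon Y\to X$. Assume that $Y$ is of class $k\ge1$. A compact set $\Gamma\subset\lie t^*$ is \emph{admissible} if $\mu\inv(\Gamma)$ is compact and $T$ acts locally freely on it. Put $K=S\cap\mu\inv(\Gamma)$.

\begin{definition}
\emph{Cutting data} $(a,\sigma,g)$ along $\Gamma$ consist of a radial function $a$ and a lift $\sigma$ defined near $K$, and a map $g$ to $X$ defined near $\mu\inv(\Gamma)$. We require $g$ to be homotopic to $f$ through $T$-invariant maps near $\mu\inv(\Gamma)$, and to be $\rho$-invariant near $K$.
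\end{definition}

\begin{lemma}\label{lem:data}
Let $\Gamma_0\subset\Gamma$ be admissible. Cutting data of the form $(a,\sigma,f)$ along $\Gamma_0$ extend, as germs, to cutting data along $\Gamma$. In particular, taking $\Gamma_0=\emptyset$, cutting data exist.
\end{lemma}

\begin{proof}
Extend $a$ and $\sigma$ by Proposition \ref{prop:extend}. The space $X$ is compact and locally semialgebraic, so it embeds in a Euclidean space as a retract of an open set \cite[IV.8]{Do}. Let $r$ be the retraction and let $\bar f$ be the Euclidean average of $f$ over $\rho$. Let $\chi$ be an invariant cutoff function equal to $1$ near $K$. We have $\bar f=f$ on $K$, and also near $K\cap\mu\inv(\Gamma_0)$. So if the support of $\chi$ is small enough, the homotopy $r\circ(f+s\chi(\bar f-f))$ is defined for $0\le s\le1$ and is constant near $\mu\inv(\Gamma_0)$. Let $g$ be its endpoint.
\end{proof}

Let $(a,\sigma,g)$ be cutting data along a connected admissible set $\Gamma$. After replacing $Y$ by an invariant neighbourhood of $\mu\inv(\Gamma)$, we can find $\delta>0$, an open set $U\supset S$, and a connected open set $\Omega\supset\Gamma$ such that:
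\begin{enumerate}
\item[(C1)] $\mu\colon Y\to\Omega$ is proper and $T$ acts locally freely on $Y$;
\item[(C2)] $a$ maps $U$ to $[0,\delta)$, vanishes exactly on $S$, and becomes a continuous function on $Y$ if we set $a=\delta$ outside $U$;
\item[(C3)] $T\times S^1$ acts on $U$, the action is locally free on $U-S$, and $g|_U$ is invariant;
\item[(C4)] $U$ is covered by $T\times S^1$-invariant open sets with presentations in which $a$ and $\sigma$ are standard.
\end{enumerate}
Indeed, by Theorem \ref{thm:lift}, Corollary \ref{cor:free} and Lemma \ref{lem:lifts}, conditions (C3) and (C4) hold on a neighbourhood of $K$ in which $a>0$ off $S$. Let $U_1\supset K$ be a $T$-invariant open set that is relatively compact in this neighbourhood, and choose $\delta>0$ such that $a>\delta$ on $\partial U_1\cap\mu\inv(\Gamma)$. Let $Y_1$ be a small relatively compact invariant neighbourhood of $\mu\inv(\Gamma)$ which misses the closed sets $S-U_1$ and $\partial U_1\cap\{a\le\delta\}$. Let $\Omega$ be the component of $\lie t^*-\mu(\partial Y_1)$ containing $\Gamma$. Replace $Y$ by $Y_1\cap\mu\inv(\Omega)$ and put $U=\{y\in U_1\cap Y:a(y)<\delta\}$.

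The product of $Y$ with a symplectic manifold $R$ is defined in a presentation to be $(M\times R)\qu G$. By Schwarz's theorem \cite{Sc} its smooth functions are locally the smooth functions of a point of $R$ and of finitely many smooth functions on $Y$. So the product does not depend on the presentation. Give $T^*S^1$ the coordinates $(\theta,u)$ and the form $d\theta\wedge du$.

\begin{definition}
The \emph{master space} $\ca Y$ is obtained by gluing the two pieces
$$U\times\C\qquad\text{and}\qquad\{(y,\theta,u)\in Y\times T^*S^1:u<a(y)\}$$
along the map
\begin{equation}\label{eq:glue}
(y,\theta,u)\longmapsto\Bigl(\rho_\theta(y),\sqrt{2(a(y)-u)}\,e^{i\theta}\Bigr)\qquad(y\in U).
\end{equation}
The orbibundle $\ca P$ is obtained by gluing the pullbacks of $P$ by means of $\sigma_\theta$. The map $\ca Y\to X$ is given by $g(y)$ on both pieces. We denote the resulting system by $\mathbf Y^\sharp$.
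\end{definition}

The map \eqref{eq:glue} has image $U\times\C^*$. It is a symplectomorphism, as we can check in a presentation by (C4): it pulls the product form back to
$$\omega+d\theta\wedge da+d(a-u)\wedge d\theta=\omega+d\theta\wedge du.$$
A new circle acts diagonally on the first piece and by translation in $\theta$ on the second. Its moment map is $u$, which at $(y,\zeta)\in U\times\C$ equals $a(y)-\frac12|\zeta|^2$.

\begin{lemma}\label{lem:master}
The master space is a $T\times S^1$-space with orbibundle $\ca P$, and $(\mu,u)\colon\ca Y\to\Omega\times(-\infty,\delta)$ is proper. The open subset $\{u>0\}$ is of class $k-1$, and $T\times S^1$ acts locally freely on it.
\end{lemma}

\begin{proof}
Two points that do not lie in a common piece are separated by the continuous function $a-u$, so $\ca Y$ is Hausdorff. Presentations of the first piece are supplied by (C4), and presentations of the second by those of $Y$. Formula \eqref{eq:glue} extends the inclusion of the second piece to a continuous surjection
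\begin{equation}\label{eq:onto}
\{(y,\theta,u):u\le a(y),\ u<\delta\}\longrightarrow\ca Y.
\end{equation}
The moment map is proper on the left-hand side, and hence on $\ca Y$. In either piece a point over $y$ has rank two more than $y$, and $u>0$ forces $y\notin S$. This gives the assertion on the class. Local freeness follows from (C3) on the first piece and from (C1) on the second.
\end{proof}

Shrinking $Y$, $U$ or $\delta$ replaces $\ca Y$ by an open subset that contains the fibres over $\Gamma\times\{0\}$. So the germ of $\mathbf Y^\sharp$ along these fibres depends only on the germs of the cutting data.

\subsection{Deformation equivalence}\label{sub:iterate}

For a system $\mathbf Y$ of class $k$ and an admissible point $\nu$ we define a deformation class of triples $D_k(\mathbf Y,\nu)$ by induction on $k$.

If $k=0$, then $Y$ is a manifold and we take the orbifold $\mu\inv(\nu)/T$ with the map induced by $f$. In a presentation $Z$ has locally a single orbit type, so the stabilizer of $\U(1)$ on $P$ is locally constant. Where it is trivial, $P$ is the circle bundle of a $T$-equivariant line bundle, and we take the induced line orbibundle. (It has a smooth structure, unique up to isomorphism.) On the remaining components we take the zero bundle.

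If $k\ge1$, we choose cutting data at $\nu$ and put
\begin{equation}\label{eq:recursion}
D_k(\mathbf Y,\nu)=D_{k-1}\bigl(\mathbf Y^\sharp|_{\{u>0\}},(\nu,\eps)\bigr),\qquad0<\eps<\delta.
\end{equation}

\begin{proposition}\label{prop:welldefined}
The class $D_k(\mathbf Y,\nu)$ is independent of all choices and has the following properties.
\begin{enumerate}
\item[(D1)] It depends only on the germ of $\mathbf Y$ along $\mu\inv(\nu)$, up to isomorphism of systems and of tori.
\item[(D2)] If $\mu$ is proper over a connected open set of admissible points, then $D_k(\mathbf Y,\nu)$ is constant on that set.
\item[(D3)] $D_k(\mathbf Y\times T^*S^1,(\nu,s))=D_k(\mathbf Y,\nu)$ for all $s\in\R$, where the product carries the action of $T\times S^1$ and the pullbacks of $P$ and $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=0$ properties (D1) and (D3) are obvious, and (D2) holds because an invariant proper submersion is equivariantly locally trivial. Assume the proposition for $k-1$. By Lemma \ref{lem:master} and (D2), for cutting data along a connected admissible set $\Gamma$,
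\begin{equation}\label{eq:constant}
D_{k-1}\bigl(\mathbf Y^\sharp|_{\{u>0\}},\,\cdot\,\bigr)\text{ is constant on }\Omega\times(0,\delta).
\end{equation}
In particular \eqref{eq:recursion} does not depend on $\eps$. By properness, any neighbourhood of the fibre over $(\nu,0)$ contains the fibre over $(\nu,\eps)$ for small $\eps$. So by (D1) the class \eqref{eq:recursion} depends only on the germs of the cutting data.

Now let $(a_i,\sigma_i,g_i)$, $i=0,1$, be two sets of cutting data at $\nu$, with master systems $\mathbf Y_i^\sharp$. After shrinking $Y$ we can choose an invariant homotopy $g_s$, $s\in\R$, which is equal to $g_0$ for $s\le\frac13$ and to $g_1$ for $s\ge\frac23$. Consider the system $\mathbf Y'$ formed by $Y\times T^*S^1$, the pullback of $P$, and the map $(y,\theta,s)\mapsto g_s(y)$. The segment $\Gamma=\{\nu\}\times[0,1]$ is admissible, and the given data pull back to cutting data at its two endpoints. Extend these along $\Gamma$ by Lemma \ref{lem:data}. Near the fibre over $(\nu,i,0)$ the resulting master system $(\mathbf Y')^\sharp$ is isomorphic to $\mathbf Y_i^\sharp\times T^*S^1$, with the last two circles interchanged. By (D1) and (D3), its class $D_{k-1}$ at $(\nu,i,\eps)$ is, for small $\eps$, the class \eqref{eq:recursion} computed from the $i$th set of data. By \eqref{eq:constant} the two classes are equal.

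So $D_k$ is well-defined. Isomorphisms carry cutting data to cutting data, whence (D1). In the situation of (D2), cutting data at $\nu$ serve as cutting data at all nearby points, so $D_k$ is locally constant by \eqref{eq:constant}. Property (D3) follows from (D3) for $k-1$ by pulling back cutting data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desing}]
Let $\dim X=2n$ and let $P$ be the circle bundle of $E$. Then $(X,P,\mathrm{id})$ is a system of class $n$ for the trivial torus. We define $(\hat X,\hat E,\hat\pi)$ to be any triple produced by the recursion for $D_n((X,P,\mathrm{id}),0)$. The first assertion is contained in Proposition \ref{prop:welldefined}. The second holds because the same $a$ and $g$ can be used at each stage when $P$ is replaced by the trivial bundle.

For the third, suppose that $E$ is a line bundle and that at some stage the orbibundle is the circle bundle of $f^*E$. It is then isomorphic to that of $g^*E$. Because $g$ is $\rho$-invariant, the latter has a lift which acts trivially on $E$. With this lift $\ca P$ is again the circle bundle of the pullback of $E$, and the assertion follows by induction.
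\end{proof}

The sets $U$ can be taken as small as we please. So we can arrange that $\hat\pi$ maps an open subset of $\hat X$ symplectomorphically onto a neighbourhood of any given compact subset of the open strata of $X$.

\section{Comparison with Kirwan's desingularization}\label{sec:compare}

A value of a moment map is \emph{quasi-regular} if all stabilizers in its fibre have the same dimension. The quotient is then an orbifold and $\RRK$ is its index. Quasi-regular values are dense in the image of a proper moment map. We need the following result of Meinrenken and Sjamaar.

\begin{theorem}[{\cite[Theorem 2.5]{MS}}]\label{thm:shift}
Let a compact connected group act on a symplectic manifold $M$, with a moment map that is proper over a neighbourhood of a central value $\lambda$. Assume that the fibre over $\lambda$ is connected and that $L$ is almost trivial on it. Then
$$\RRK(M_{\lambda'},L_{\lambda'})=\RRK(M_\lambda,L_\lambda)$$
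for all $\lambda'$ near $\lambda$ in the image of the moment map.
\end{theorem}

Here $L_{\lambda'}$ is the quotient of the restriction of $L$, without any shift. In \cite{MS} the theorem is stated for connected orbifolds with a globally proper moment map. The form above reduces to that one by cutting $M$ with a small admissible polytope around $\lambda$ (see \cite{Wo} and \cite[\S6.1]{MS}). This embeds a neighbourhood of the fibre, together with $L$, in a compact Hamiltonian orbifold.

Theorem \ref{thm:compare} is the case $T=\{1\}$ of the next proposition. The map $f$ plays no part and is omitted.

\begin{proposition}\label{prop:compare}
Let $G$ be connected and let $M$ be a Hamiltonian $G\times T$-manifold such that $Y=M\qu G$ is a $T$-space of class $k$. Let $L$ be a $G\times T$-equivariant line bundle that is almost trivial at level $0$ with respect to $G$, and let $P$ be the circle bundle of $L_0$. Then for every admissible $\nu$
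$$\RR\bigl(D_k(\mathbf Y,\nu)\bigr)=\RRK(M_{(0,\nu)},L_{(0,\nu)}).$$
\end{proposition}

\begin{proof}
Let $Z_\nu\subset M$ be the fibre over $(0,\nu)$. It is compact and locally connected. Both sides are additive over its components, so after shrinking $M$ we may assume that $Z_\nu$ is connected and that the moment map is proper over a neighbourhood of $(0,\nu)$. Since $T$ acts locally freely on $Z_\nu/G$, the stabilizer in $\lie g\oplus\lie t$ of a point $z\in Z_\nu$ is $\lie g_z$. In particular $L$ is almost trivial at $(0,\nu)$.

Suppose that $k=0$. Then $Z_\nu$ has a single $G$-orbit type, so $(0,\nu)$ is quasi-regular. The right-hand side is the index of the Dolbeault-Dirac operator on the $G\times T$-basic $L$-valued forms on $Z_\nu$. If $G_z$ acts trivially on $L_z$, these are the forms on the orbifold $(Z_\nu/G)/T$ with values in the orbibundle of $D_0(\mathbf Y,\nu)$, and the two indices agree. Otherwise there are no nonzero forms of this kind, and both sides vanish.

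Now let $k\ge1$. Choose a standard function $h$ and a standard lift to $L$, and use the cutting data they induce on $Y$. The construction of Section \ref{sub:master} can be carried out on $M$ itself, with $h$ in place of $a$ and $(\Phi,\mu)$ in place of $\mu$. Indeed, $h$ vanishes on $Z$ only along $\Sigma$. So the argument given there lets us shrink $M$ around $Z_\nu$ until $h$, extended by a constant $\delta$, is continuous. The result is a Hamiltonian $G\times T\times S^1$-manifold $\ca M$ with a line bundle $\ca L$, whose moment map is proper near $(0,\nu,0)$. Its quotient by $G$ is $(\ca Y,\ca P)$ near the fibre over $(\nu,0)$.

We check that Theorem \ref{thm:shift} applies to $\ca M$ at $(0,\nu,0)$. By \eqref{eq:onto} the fibre is a continuous image of $Z_\nu\times S^1$, so it is connected. At a point of this fibre over $z\in Z_\nu-\Sigma$ the infinitesimal stabilizer is $\lie g_z$. Over $z\in\Sigma$ it is the sum of $\lie g_z$ and the Lie algebra of the new circle, which acts trivially on $L_z$. So $\ca L$ is almost trivial on the fibre.

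Next we show that $(0,\nu,\eps)$ is a value of the moment map for small $\eps>0$. By \eqref{eq:onto} it suffices to see that $Z_\nu\not\subset\Sigma$. Let $z\in Z_\nu\cap\Sigma$. The components $\mu_i$ of $\mu$ have independent differentials on $S$ at $Gz$, so there are $G$-invariant functions $F_j$ on $M$ with $\{F_j,\mu_i\}(z)=\delta_{ij}$. By the implicit function theorem, every point near $z$ can be moved into $\{\mu=\nu\}$ by a composition of their flows. These flows preserve $Z-\Sigma$, and this set accumulates at $z$ because $S$ is nowhere dense. Hence $Z_\nu-\Sigma$ is not empty.

Finally, let $\lambda$ be a quasi-regular value in the image of $(\Phi,\mu)$, close to $(0,\nu)$. The subset $\{u<0\}$ of $\ca M$ is the subset $\{u<0\}$ of $M\times T^*S^1$. So $(\lambda,-\eps)$ is a quasi-regular value for $\ca M$, with quotient $(M_\lambda,L_\lambda)$. Omitting the bundles from the notation, we obtain for small $\eps>0$
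\begin{align*}
\RR\bigl(D_k(\mathbf Y,\nu)\bigr)
&=\RRK(\ca M_{(0,\nu,\eps)})&&\text{by \eqref{eq:recursion} and induction}\\
&=\RRK(\ca M_{(\lambda,-\eps)})&&\text{by Theorem \ref{thm:shift} for $\ca M$}\\
&=\RRK(M_\lambda)\\
&=\RRK(M_{(0,\nu)})&&\text{by Theorem \ref{thm:shift} for $M$.}\qedhere
\end{align*}
\end{proof}

Theorems \ref{thm:compare} and \ref{thm:main} also hold if $M$ is an effective orbifold, say of dimension $2m$. Its unitary frame bundle $\mathrm{Fr}$ is then a manifold. By minimal coupling \cite[Appendix A.1]{MS}, a neighbourhood $M'$ of $\mathrm{Fr}\times\{0\}$ in $\mathrm{Fr}\times\lie u(m)^*$ is a Hamiltonian $G\times\U(m)$-manifold with $M'\qu\U(m)=M$, and $L$ pulls back to a line bundle on it. Thus $M'$ presents the same pair $(M_0,L_0)$. It also gives the same number $\RRK$, as one sees from Theorem \ref{thm:shift} and its orbifold form by shifting to $(\lambda,0)$ with $\lambda$ quasi-regular for $M$. Now apply Proposition \ref{prop:compare} to $M'$.

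\appendix

\section{Notation}\label{sec:notation}

\begin{tabbing}
\indent\= $(\hat X,\hat E,\hat\pi)$; $D_k$\qquad\= \kill
\> $Z$; $Z_V$ \> zero fibre of the moment map of $M$; of a representation $V$\\
\> $\Xi_F$ \> Hamiltonian vector field of $F$\\
\> $X$; $E$ \> compact stratified symplectic space; line orbibundle\\
\> $\RR$; $\RRK$ \> intrinsic Riemann-Roch number; that of \cite{MS}\\
\> $Y$; $\mu$; $P$ \> $T$-space; its moment map; circle orbibundle\\
\> $S$; $\Sigma$ \> points of rank $\dim Y-2k$; their preimage in $Z$\\
\> $a$; $\rho$; $\sigma$ \> radial function; its circle action; lift to $P$\\
\> $h$; $m_t$ \> standard function; scaling of a tube\\
\> $\ca Y$; $\mathbf Y^\sharp$ \> master space; master system\\
\> $(\hat X,\hat E,\hat\pi)$; $D_k$ \> intrinsic desingularization; its version for systems
\end{tabbing}

\begin{thebibliography}{99}

\bibitem{BLM} H.~Bursztyn, H.~Lima, and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

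\bibitem{Cu} R.~Cushman, \emph{Normal form for Hamiltonian vectorfields with periodic flow}, Differential Geometric Methods in Mathematical Physics, Reidel, Dordrecht, 1984, pp.~125--144.

\bibitem{DIR} B.~Delarue, L.~Ioos, and P.~Ramacher, \emph{A Riemann-Roch formula for singular reductions by circle actions}, arXiv:2302.09894.

\bibitem{Do} A.~Dold, \emph{Lectures on algebraic topology}, Springer-Verlag, Berlin, 1972.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem{HSS} H.-C. Herbig, G.~W. Schwarz, and C.~Seaton, \emph{When is a symplectic quotient an orbifold?}, Adv. Math. \textbf{280} (2015), 208--224.

\bibitem{HSS2} H.-C. Herbig, G.~W. Schwarz, and C.~Seaton, \emph{Isomorphisms of symplectic torus quotients}, arXiv:2306.17349.

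\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math., vol.~732, Springer-Verlag, Berlin, 1979, pp.~233--243.

\bibitem{Ki} F.~C. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. (2) \textbf{122} (1985), 41--85.

\bibitem{Le} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem{LMS} E.~Lerman, R.~Montgomery, and R.~Sjamaar, \emph{Examples of singular reduction}, London Math. Soc. Lecture Note Ser., vol.~192, Cambridge Univ. Press, 1993, pp.~127--155.

\bibitem{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and quantization}, Topology \textbf{38} (1999), 699--762. Numbering as in arXiv:dg-ga/9707023.

\bibitem{NO} Y.~Namikawa and Y.~Odaka, \emph{Canonical torus action on symplectic singularities}, arXiv:2503.15791.

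\bibitem{Pa} P.-E. Paradan, \emph{Localization of the Riemann-Roch character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem{PV} P.-E. Paradan and M.~Vergne, \emph{Witten non abelian localization for equivariant K-theory, and the $[Q,R]=0$ theorem}, Mem. Amer. Math. Soc. \textbf{261} (2019), no.~1257.

\bibitem{Sc} G.~W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Sj} R.~Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. (2) \textbf{141} (1995), 87--129.

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. (2) \textbf{134} (1991), 375--422.

\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

\bibitem{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

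\bibitem{WY} X.~Wang and X.~Yang, \emph{Comparison of K\"ahler quotients of torus actions}, arXiv:2607.06345.

\bibitem{Wo} C.~Woodward, \emph{The classification of transversal multiplicity-free group actions}, Ann. Global Anal. Geom. \textbf{14} (1996), 3--42.

\bibitem{Zh} W.~Zhang, \emph{Holomorphic quantization formula in singular reduction}, Commun. Contemp. Math. \textbf{1} (1999), 281--293.

\end{thebibliography}
\end{document}
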